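\documentclass{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cr}{\mathcal C}
\newcommand{\FF}{\mathbf F}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Measure of nodal and singular sets for degenerate equations]{On the measure of the nodal and singular sets of solutions to degenerate or singular elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
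\subjclass[2020]{35J70, 35J75, 35B05, 28A78}
\keywords{Nodal set, singular set, degenerate or singular elliptic equations, Almgren frequency, Lin's conjecture}

\begin{abstract}
Let $u$ solve $\operatorname{div}(|y|^a\nabla u)=0$ in the unit ball of $\R^{n+1}$, with $a\in(-1,1)$, and let $N$ be its Almgren frequency. Sire, Terracini and Tortone described the stratification of the nodal set of $u$. We strengthen their result to sharp measure estimates: in the ball of radius $1/2$ the nodal set has $n$-dimensional measure at most $CN$, and the singular set has $(n-1)$-dimensional measure at most $CN^2$. These are the two bounds conjectured by Lin for uniformly elliptic equations. They hold with no symmetry assumption and across the hyperplane $\{y=0\}$, where $u$ is in general not smooth. We also show that the lower strata admit no bound in terms of $N$.
\end{abstract}

\maketitle
\tableofcontents

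\section{Introduction}

The problem of bounding the zero set of a solution to an elliptic equation in terms of its growth goes back to \cite{DF,HS,Lin}. For a harmonic function with Almgren frequency $N$, Lin \cite{Lin} proved that the nodal set has measure at most $CN$. He conjectured that the singular set, which has codimension two, has measure at most $CN^2$. Han, Hardt and Lin \cite{HHL} found a bound depending only on $N$, and Naber and Valtorta \cite{NV} obtained $C^{N^2}$. Very recently Shen and Zhuge \cite{SZ} reached $CN^2\log^2(N+2)$. Foster, Greilhuber, Jiang and Wang \cite{FGJW} then proved the conjecture for harmonic functions, and outlined an extension to analytic metrics. The last two works rely on the holomorphic extension of the solution.

We study the same problem for the operator
$$
L_a=\operatorname{div}(|y|^a\nabla),\qquad X=(x,y)\in\R^n\times\R,\quad a\in(-1,1),
$$
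which belongs to the class of \cite{FKS} and governs the extension problem for the fractional Laplacian \cite{CS}. Its ellipticity fails on the \emph{characteristic manifold} $\Sigma=\{y=0\}$. So does the analyticity of its solutions, as $y|y|^{-a}$ shows. A weak solution $u\in H^1(B_1,|y|^a\,dX)$ of $L_au=0$ is called $L_a$-harmonic, and its frequency is
$$
N=\frac{\int_{B_1}|y|^a|\nabla u|^2\,dX}{\int_{\partial B_1}|y|^au^2\,d\sigma}.
$$
Write $\partial_y^au=|y|^a\partial_yu$, extended to $\Sigma$ by continuity. The nodal, critical and singular sets are
$$
\Gamma(u)=\{u=0\},\qquad \Cr(u)=\{\nabla_xu=0,\ \partial^a_yu=0\},\qquad \mathcal S(u)=\Gamma(u)\cap\Cr(u).
$$
We denote by $\OO(X)$ the vanishing order of $u-u(X)$ at $X$.

The main theorem of Sire, Terracini and Tortone \cite[Theorem 1.3]{STT} says that $\Gamma(u)\setminus\mathcal S(u)$ is a hypersurface, and that $\mathcal S(u)\cap\Sigma$ splits into strata $\mathcal S^*_j(u)$, $j\le n-2$, and $\mathcal S^a_j(u)$, $j\le n-1$, each covered by countably many $j$-dimensional $C^1$ manifolds. Here $j$ is the dimension of the subspace of $\Sigma$ along which the tangent map is invariant, and the star marks the points where the tangent map does not depend on $y$. This description does not say whether $\Gamma(u)$ and $\mathcal S(u)$ have finite measure near $\Sigma$. The measure estimate of \cite[Theorem 1.5]{STT} concerns only the trace on $\Sigma$ of a solution which is symmetric in $y$.

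Later, Jiang, Sire and Zhang \cite{JSZ} obtained uniform measure estimates for singular sets in extension problems on Poincar\'e--Einstein manifolds, by quantitative stratification and $\eps$-regularity. Engelstein, Jeznach and Sire \cite{EJS} treated weights which degenerate in higher codimension, and pointed to the measure of nodal and singular sets near $\Sigma$ as a further question. To our knowledge, no explicit dependence on the frequency was known for $L_a$ across $\Sigma$. Our main result gives the optimal one.

\begin{theorem}\label{main}
Let $n\ge1$, $a\in(-1,1)$, $a\ne0$, and let $u\not\equiv0$ be $L_a$-harmonic in $B_1$, with frequency $N$. Then
\begin{equation}\label{main1}
\HH^n(\Gamma(u)\cap B_{1/2})\le CN,\qquad \HH^{n-1}(\mathcal S(u)\cap B_{1/2})\le CN^2,
\end{equation}
where $C=C(n,a)$. Moreover, if $u$ vanishes at some point of $B_{1/2}$, then
\begin{equation}\label{main2}
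\int_{\Cr(u)\cap B_{1/2}}\OO^2\,d\HH^{n-1}\le CN^2,\qquad \int_{\Cr(u)\cap\Sigma\cap B_{1/2}}\OO\,d\HH^{n-1}\le CN .
\end{equation}
\end{theorem}

For an arbitrary nonconstant solution, \eqref{main2} applies to $u-u(0)$. The case $a=0$ is that of \cite{Lin,FGJW}. The next result shows that the exponents are sharp, and that no estimate of this kind holds for the lower strata.

\begin{proposition}\label{sharp}
Let $n\ge2$.
\begin{enumerate}
\item No power of $N$ in Theorem \ref{main} can be lowered, and no power of $\OO$ can be raised.
\item For $0\le j\le n-2$, both $\HH^j(\mathcal S^*_j(u)\cap B_{1/2})$ and $\HH^j(\mathcal S^a_j(u)\cap B_{1/2})$ are unbounded among symmetric solutions with $N\le4$.
\end{enumerate}
\end{proposition}

The quadratic bound cannot be obtained by summing an interior estimate over Whitney cubes. For a homogeneous solution of degree $N$ in the variables $(x_1,y)$, each of the infinitely many dyadic layers would contribute $N^2$. We use two different arguments.

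Outside a layer of width $N^{-s}$ around $\Sigma$, with $s$ a large constant, we start from the method of \cite{FGJW}. It compares the oscillation of $\nabla u$ along a line with the half-Laplacian of $\log|\nabla u|$. Their inequality fails on lines which cross $\Sigma$, since $u$ may be exponentially smaller on one side than the analytic continuation of its values on the other. The main new step, Proposition \ref{asym}, shows that the total error caused by this asymmetry is $O(N^2)$.

Inside the layer we prove a linear bound, by a degree identity in the variables $(x,y|y|^{-a})$. Its error term is controlled with the Jacobian estimates of \cite{SZ}, which we adapt to a degenerate equation. The nodal bound follows the scheme of \cite{DF,Lin}, with Petrov's use of the argument principle \cite{Pe} on lines transversal to $\Sigma$. All the estimates inspired by \cite{FGJW,SZ} are proved below.

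Section \ref{s2} contains the analytic structure of solutions, and Section \ref{s3} the growth estimates and the nodal bound. The half-Laplacian inequalities are in Section \ref{s4}, and the asymmetry is estimated in Section \ref{s5}. Sections \ref{s6} and \ref{s7} bound the critical set outside and inside the layer. In Section \ref{s8} we prove Theorem \ref{main} and Proposition \ref{sharp}.

\section{Analytic decomposition of $L_a$-harmonic functions}\label{s2}

In this Section we show that the decomposition of \cite{STT} into symmetric and antisymmetric parts is analytic, and we study its restrictions to half-lines.

Throughout, $a\neq0$ and $\beta=1-a\in(0,2)\setminus\{1\}$. We write $\D_r$ and $\BB_r$ for complex discs and balls, $\D_r^+=\D_r\cap\{\im t>0\}$ and $Q_r=(-r,r)^n$. Norms of vectors and matrices are Euclidean. Constants depend on $n$, $a$ and on the parameters shown as subscripts, and $p$ is any exponent in $[1,\infty)$.

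\begin{proposition}\label{series}
Let $u$ be $L_a$-harmonic in $B_1$ with $\int_{B_1}|y|^au^2\le1$. There is $\rho_0=\rho_0(n,a)>0$ such that, in the $\rho_0$-neighbourhood of $\overline B_{3/4}\cap\Sigma$, we have $u=f+y|y|^{-a}g$ with
\begin{equation}\label{fg}
f=\sum_{k\ge0}\frac{y^{2k}(-\Delta)^kF(x)}{\prod_{j=1}^k2j(2j-1+a)},\qquad
g=\sum_{k\ge0}\frac{y^{2k}(-\Delta)^kG(x)}{\prod_{j=1}^k2j(2j+1-a)} .
\end{equation}
The functions $F,G,f,g$ are holomorphic and bounded by $C$ in the complex $\rho_0$-neighbourhood.
\end{proposition}

\begin{proof}
The derivatives $\partial_x^\alpha u$ are $L_a$-harmonic. We apply the Caccioppoli inequality on $|\alpha|$ nested balls and then the local regularity theory of \cite{FKS}. It follows that these derivatives are continuous, with $|\partial_x^\alpha u|\le C(C|\alpha|)^{|\alpha|}$ in $B_{7/8}$.

Let $Ih(y)=\int_0^y|\tau|^{-a}\int_0^\tau|t|^ah(t)\,dt\,d\tau$. Integrating $\partial_y(|y|^a\partial_yu)=-|y|^a\Delta_xu$ twice gives
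$$
u=F(x)+y|y|^{-a}G(x)-I\Delta_xu .
$$
Taking $y=0$ and $y=1/4$ shows that $F$ and $G$ satisfy the same derivative bounds for $|x|\le4/5$. Iteration of the identity produces the series \eqref{fg}. The products in \eqref{fg} are at least $(ck)^{2k}$, so the $k$-th terms and the remainder $(-I)^k\Delta_x^ku$ are at most $C(C|y|)^{2k}$.
\end{proof}

We set
$$
A=\nabla f,\quad B=(y\nabla_xg,\ \beta g+y\partial_yg),\quad \FF=(\nabla F,\beta G),\quad \Xi=(\nabla_xu,\partial_y^au).
$$
Then $\nabla u=A+|y|^{-a}B$ and $\Xi(x,0)=\FF(x)$. The functions
$$
M=\log|(A,B)|,\qquad V=\log|\FF|=M(\cdot,0)
$$
are plurisubharmonic. The coefficient of $y^j$ in $(A,B)$ is a combination of derivatives of order $j$ of $\FF$, with weights of total size at most $(C/j)^j$. Hence Cauchy's inequalities give a constant $K\ge1$ such that, for complex $x$ and $t$,
\begin{align}
M(x,t)&\le C+\max_{|\xi|\le K|t|}V(x+\xi),\label{CK}\\
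|\partial_y\Xi(x,y)|&\le C\rho^{-1}|y|^{-|a|}\max_{|\xi|\le\rho}|\FF(x+\xi)|\qquad\text{if } 0<|y|\le\min\{1,\rho/K\}.\label{CK2}
\end{align}
In such maxima $\xi$ always ranges over $\CC^n$.

We shall often use the following classical facts, also after rescaling.

\begin{lemma}\label{sub}
Let $w\le0$ be plurisubharmonic in a domain $\Omega\subset\CC^d$, let $\mathcal K\subset\Omega$ be compact and $L=\inf_{\mathcal K}|w|$. With constants which also depend on the sets involved:
\begin{enumerate}
\item $\|w\|_{L^p(\mathcal K\cap\R^d)}\le C_pL$, and $\sup_Ow\ge-CL$ for any given nonempty open set $O\subset\Omega$.
\item If $d=1$, then near $\mathcal K$ the function $w$ is the logarithmic potential of a measure of mass at most $CL$, plus a harmonic function with $C^2$ norm at most $CL$. In particular $\|w\|_{W^{1,1}(\mathcal K)}$ and the $L^p$ norms of $w$ on segments in $\mathcal K$ are $O(L)$. If $w=\log|\Phi|$ with $\Phi$ holomorphic, then $\Phi$ has at most $CL$ zeros in $\mathcal K$.
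\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is the Riesz decomposition combined with Harnack's inequality. On a polydisc, (1) follows by applying (2) to one variable at a time. A chain of polydiscs gives the general case.
\end{proof}

The next Lemma uses that $\beta$ is not an integer.

\begin{lemma}\label{ray}
Let $P_0,P_1\colon\D_4\to\CC^l$ be holomorphic and real on the real axis. Suppose that $|P_0|+|P_1|\le1$ and $\max_{|t|\le1}(|P_0|+|P_1|)\ge e^{-L}$, with $L\ge1$. Then $w=P_0+t^\beta P_1$ has at most $CL$ zeros in $(0,1]$, counted with multiplicity, and
$$
\|\log|w|\|_{L^p(0,1)}\le C_pL,\qquad \int_0^1\Big(\log\frac{|P_0|+t^\beta|P_1|}{|w|}-C_0\Big)_+\frac{dt}t\le CL .
$$
The constants, including $C_0\ge0$, may also depend on $l$.
\end{lemma}

\begin{proof}
Let first $l=1$. The function $U=\log(|P_0|+|t|^\beta|P_1|)$ is subharmonic, and $\|U\|_{L^p(0,1)}\le C_pL$. So it suffices to count zeros and to estimate $U-\log|w|\ge0$. For both purposes we may divide by real Blaschke factors and assume that $P_0,P_1$ have no common zero in $[-3,0)$.

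Since $e^{i\pi\beta}\notin\R$, we have $|w|\ge ce^U$ where $\arg t=\pm\pi$. Thus $|w|\ge e^{-CL}$ at some point with $\arg t=\pi$ and $2\le|t|\le3$. Lemma \ref{sub}, applied in the variable $\log t$, gives $r\in(2,3)$ with
$$
\int_{|t|=r,\ |\arg t|\le\pi}\big(|\log|w||+|w'/w|\big)\,|dt|\le CL .
$$

We apply the argument principle in $\Omega=\D_r\setminus(-r,0]$, as in \cite{Pe}. On an edge of the slit, $w$ is real only where $P_1=0$, and $e^{\mp i\pi\beta}w$ is real only where $P_0=0$. One of $P_0,P_1$ has at most $CL$ zeros in $[-3,0]$, so the increment of $\arg w$ along each edge is $O(L)$. Near the origin $w$ is asymptotic to a multiple of a nonnegative power of $t$, so a small circle contributes at most $o(1)$. Therefore $w$ has at most $CL$ zeros $t_j$ in $\Omega$.

Let $\mathcal G$ be the Green function of $\CC\setminus(-\infty,0]$. The function $U-\log|w|-\sum_j\mathcal G(\cdot,t_j)$ is subharmonic and bounded above in $\Omega$. It is at most $C$ on the slit and at most $C+|\log|w||$ on the circle. The Poisson kernel of $\Omega$ at $t\in(0,1]$ is $O(\sqrt t)$ on the circle, so
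$$
U(t)-\log|w(t)|\le C+CL\sqrt t+\sum_j\mathcal G(t,t_j).
$$
Since $\mathcal G(t,t_j)\le\mathcal G(t,|t_j|)$, scaling gives $\int_0^\infty\mathcal G(t,t_j)^p\,dt/t\le C_p$. Both integral bounds follow.

For $l>1$, the first two claims follow from the largest component. For the third, average the scalar estimate for $c\cdot w$ over $c\in S^{l-1}$. Here we use that the mean of $\log|c\cdot P|$ is $\log|P|+O(1)$ for every vector $P$.
\end{proof}

\begin{corollary}\label{length}
Let $W\colon(0,1)\to\R^l\setminus\{0\}$. Suppose that $W$ is holomorphic and bounded by $M_0$ in a fixed neighbourhood of $[0,1]$, or that $W=P_0+t^\beta P_1$ with $P_0,P_1$ holomorphic, real on the real axis and $|P_0|+|P_1|\le M_0$ in $\D_4$. Then, for each $t_1\in(0,1)$, the length of the curve $W/|W|$ is at most $C(1+\log(M_0/|W(t_1)|))$.
\end{corollary}

\begin{proof}
By Crofton's formula, the length is $\pi$ times the mean over $c\in S^{l-1}$ of the number of zeros of $c\cdot W$. By Lemma \ref{sub} or Lemma \ref{ray}, this number is at most $C(1+\log(M_0/|c\cdot W(t_1)|))$.
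\end{proof}

\section{Growth estimates and measure of the nodal set}\label{s3}

In this Section we fix a local normalization, prove the linear bounds, and study the growth of $V$ at small scales. Let $K_1=20nK$. We fix $R=R(n,a)$ so large that the balls and discs used below lie well inside $\BB_R$.

\begin{definition}
Let $N\ge2$. We say that $u=f+y|y|^{-a}g$ is \emph{$N$-normalized} if $f$ and $g$ are holomorphic in $\BB_R\subset\CC^{n+1}$, are real at real points, have the form \eqref{fg}, and satisfy
$$
|f|+|g|+|A|+|B|\le R^{-3},\qquad \max_{|\xi|\le1}V(\xi)\ge-N .
$$
\end{definition}

From here to the end of Section \ref{s7}, $u$ is $N$-normalized. Increasing $N$ by a constant, we may assume that it is as large as needed. We have $V\le0$, and Lemma \ref{sub} gives $\|V\|_{L^p(|x|\le\sqrt R)}\le C_pN$. For real $x$ with $V(x)>-\infty$ we put
$$
\nu(x,r)=\max_{|\xi|\le r}V(x+\xi)-V(x),\qquad \nu^*(x,r)=\nu(x,K_1r)+\log(2+1/r),
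$$
so that $0\le\nu\le|V|$. We shall work with the two vectors
$$
Z=y\nabla u=yA+y|y|^{-a}B,\qquad \widehat Z=(yA,\ y|y|^{-a}B).
$$
The second one lists separately the contributions to $Z$ of the symmetric and antisymmetric parts of $u$. For $Y\in\{Z,\widehat Z\}$ and $0<\eps\le1/2$, let
$$
W=(Y,\eps),\qquad S=W/|W| .
$$
Note that $|W|\le1$.

\begin{lemma}\label{logint}
Let $|x|\le\sqrt R$, $0<r\le20$ and $Y\in\{Z,\widehat Z\}$. The $L^p$ means of $\log|Y|-V(x)$ on the segment $\{x\}\times(-r,r)$ and on the ball $B_r(x,0)$ are at most $C_p\nu^*(x,r)$. Moreover
\begin{equation}\label{DS}
\int_{B_r(x,0)}|DS|\,dX\le Cr^n\nu^*(x,r).
\end{equation}
In particular, $\log|Y|$ has $L^p$ norm at most $C_pN$ on $\{|x|\le\sqrt R,\ |y|\le20\}$.
\end{lemma}

\begin{proof}
For $t>0$ we have $Z(x,\pm rt)=P_0+t^\beta P_1$, where $P_0=\pm rtA$ and $P_1=\pm r^\beta B$. By \eqref{CK}, $|P_0|+|P_1|\le Ce^{V(x)+\nu(x,4Kr)}$ in $\D_4$. By the maximum principle, $|P_0|+|P_1|\ge\min\{r,r^\beta\}e^{V(x)}$ somewhere on $|t|=1$. Also $|Z|/\sqrt2\le|\widehat Z|\le|P_0|+|P_1|$ on $(0,1)$. Thus Lemma \ref{ray} bounds the mean on the segment by $C_p(\nu(x,4Kr)+\log(2+1/r))$.

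Now apply this at the points $x'\in x+Q_r$. We have $\nu(x',4Kr)\le\nu(x,K_1r)+V(x)-V(x')$, and by Lemma \ref{sub} the $L^p$ mean of $V(x')-V(x)$ is at most $C_p\nu(x,K_1r)$. This gives the bound on the cube $(x+Q_r)\times(-r,r)$, hence on the ball.

By Corollary \ref{length}, the length of $S$ on a horizontal coordinate segment of this cube, or on half of a vertical one, is at most $C(\nu^*(x,r)+|V(x)-\log|Y(X_1)||)$. Here $X_1$ is any point of the segment. Averaging over $X_1$ and over the segments gives \eqref{DS}.
\end{proof}

\begin{proposition}\label{nodal}
We have $\OO\le CN$ on $\Cr(u)\cap B_1$, and
$$
\HH^n(\Gamma(u)\cap B_1)+\int_{\Cr(u)\cap\Sigma\cap B_1}\OO\,d\HH^{n-1}\le CN .
$$
\end{proposition}

\begin{proof}
By Cauchy's inequalities $|F|+|G|\ge e^{-CN}$ somewhere in $\BB_2$. So $L(x)=1+|\log(|F|+|G|)(x)|$ has integral at most $CN$ on $Q_1$. By Lemma \ref{ray}, $u(x,\cdot)$ has at most $CL(x)$ zeros in $(-1,1)$, and $\int_{-1}^1|\log|u(x,y)||\,dy\le CL(x)$. By Lemma \ref{sub}, the number of zeros on a horizontal coordinate segment of $Q_1\times(-1,1)$ is at most $C$ times the integral of $|\log|u||$ on it. The integral-geometric inequality \cite[3.2.27]{Fe} bounds the measure of a rectifiable hypersurface by the sum, over the coordinate directions, of its integrated intersection numbers with lines. This gives the nodal bound.

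We have $\Cr(u)\cap\Sigma=\{\FF=0\}$. By \eqref{fg}, at these points $\OO$ is at most three times the vanishing order of $\FF$. The same inequality in $\R^n$, with zeros counted according to multiplicity, bounds the integral of $\OO$.

To bound $\OO(X)$ for $X\in\Sigma$, apply Lemma \ref{sub} on a line joining $X$ to a point of $Q_1$ where $V\ge-CN$. If $X\notin\Sigma$, Lemma \ref{logint} provides $X_1\in Q_1\times\{2<|y|<3\}$, on the side of $X$, with $|Z(X_1)|\ge e^{-CN}$. Apply Lemma \ref{ray} to $Z$ on the segment which starts on $\Sigma$, passes through $X$ and ends at $X_1$.
\end{proof}

Consider a real line $\ell=\{x'+\tau e\}\subset\R^n$ meeting $Q_{20}$, with $|e|=1$ and $x'\perp e$. Let $N_\ell$ be the infimum of $|V(x'+\tau e)|$ over real $|\tau|\le20\sqrt n$. Let $\mu_\ell$ be the image, under $\tau\mapsto x'+(\re\tau)e$, of the Riesz measure of $V(x'+\tau e)$ on $\D_{\sqrt R/2}$. It is a measure on $\ell$ of mass at most $CN_\ell$. For fixed $e$ we have $\|N_\ell\|_{L^p(dx')}\le C_pN$.

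We also set $\Theta(\tau)=\log(1+\tau^{3/2})$. Then $\Theta(L\tau)\le L^{3/2}\Theta(\tau)$ for $L\ge1$.

\begin{lemma}\label{growth}
For $p>1$ and $0<r\le20K_1$,
\begin{equation}\label{nup}
\|(\nu(\cdot,r)-1)_+\|_{L^p(Q_{20})}\le C_pNr^{1/p}.
\end{equation}
Moreover, for $x\in Q_{20}$ and $r\le1/4$ there is $\lambda\in\R^n$ such that
\begin{equation}\label{lin}
V(x+\xi)\le V(x)+\lambda\cdot\re\xi+b(x,r)\qquad\text{for }|\xi|\le r,
\end{equation}
where
$$
b(x,r)=C\Big(1+r|V(x)|+\fint_{S^{n-1}}\int\Theta\Big(\frac r{|x-\bar x|}\Big)\,d\mu_{x+\R e}(\bar x)\,de\Big).
$$
\end{lemma}

\begin{proof}
We first show that, if $\Phi$ is a holomorphic vector function with $|\Phi(0)|=1$, then
\begin{equation}\label{remez}
\max_{|\xi|\le c\rho}\log|\Phi(\xi)|\le1+2\fint_{S^{n-1}}\max_{|t|\le\rho}\log|\Phi(te)|\,de .
\end{equation}
Call $L$ the last term. For at least half of the real directions $e$, the homogeneous Taylor components satisfy $|\Phi_j(e)|\le e^L\rho^{-j}$. By the Remez inequality \cite{BG}, a polynomial of degree $j\ge1$ which is bounded by $1$ on half of the real unit ball is bounded by $C^j$ on the whole of it, and hence also on $\BB_1$ with a larger $C$. Summing over $j$ gives \eqref{remez}.

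For $\ell=x+\R e$ and $|t|\le\rho\le\sqrt R/4$, Lemma \ref{sub} gives
\begin{align*}
V(x+te)-V(x)&\le\int\log\Big(1+\frac\rho{|x-\bar x|}\Big)\,d\mu_\ell(\bar x)+C\rho N_\ell,\\
V(x+te)+V(x-te)-2V(x)&\le\int\log\Big(1+\frac{\rho^2}{|x-\bar x|^2}\Big)\,d\mu_\ell(\bar x)+C\rho^2N_\ell .
\end{align*}
The first right-hand side has norm at most $C_pN_\ell\rho^{1/p}$ in $L^p(\ell\cap Q_{20})$. So \eqref{nup} follows from \eqref{remez} and Minkowski's inequality.

Let $h_\rho$ be the least harmonic majorant of $V$ in $\BB_\rho(x)\subset\R^{2n}$. We apply \eqref{remez} to $\FF(x+\xi)\otimes\FF(x-\xi)/|\FF(x)|^2$ and use the second inequality, together with $N_\ell\le|V(x)|$. For $\rho\le4$ this gives
$$
d_\rho:=h_\rho(x)-V(x)\le C\Big(1+\rho^2|V(x)|+\fint_{S^{n-1}}\int\Theta\Big(\frac\rho{|x-\bar x|}\Big)\,d\mu_{x+\R e}\,de\Big).
$$
The function $h_{2\rho}-h_\rho$ is nonnegative and harmonic in $\BB_\rho(x)$, so its Hessian is at most $Cd_{2\rho}/\rho^2$ in $\BB_{\rho/2}(x)$. For $1\le\rho\le2$ we have $h_\rho\le0$, so the Hessian of $h_\rho$ is at most $C|V(x)|$ there. Summing over the radii $\rho=2^ir\in[2r,2)$, we obtain
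$$
d_{2r}+r^2\sup_{\BB_r(x)}|D^2h_{2r}|\le b(x,r).
$$
As $V$ is invariant under complex conjugation, the linear part of $h_{2r}$ at $x$ has the form $\lambda\cdot\re\xi$. Since $V\le h_{2r}$, \eqref{lin} follows.
\end{proof}

From now on $\delta=N^{-7/4}$. By \eqref{nup},
\begin{equation}\label{nu2}
\|\nu^*(\cdot,r)\|_{L^2(Q_{20})}\le CN\sqrt r\qquad\text{for }\delta\le r\le20 .
\end{equation}
Errors of size $\delta^{-1}$ or $N\delta^{-1/2}\log N$ are $O(N^2)$.

The last Lemma of this Section says that exponential growth along $\Sigma$ forces growth on the complexified vertical line.

\begin{lemma}\label{filter}
If \eqref{lin} holds, then $\max_{|t|=\rho}M(x,t)\ge V(x)+c|\lambda|\rho-b(x,r)-1$ for $0<\rho\le r$.
\end{lemma}

\begin{proof}
Let $M_\rho\ge V(x)$ denote the maximum, and let $k=\lfloor c|\lambda|\rho\rfloor$ with $c$ small. We may assume $k\ge1$. Put $\mathcal T=\Delta/|\lambda|^2$ and let $k\le i\le2k$. By \eqref{fg} and Cauchy's inequalities in $t$,
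$$
|\mathcal T^i\FF(x)|\le\Big(\frac{8k}{|\lambda|\rho}\Big)^{2i}e^{M_\rho}.
$$
By \eqref{lin}, $\FF_1(\xi)=e^{-\lambda\cdot\xi}\FF(x+\xi)$ is bounded by $e^{V(x)+b}$ in $\BB_\rho$. Cauchy's inequalities in $\xi$ give
$$
|(1-\mathcal T)^i\FF(x)|=|\lambda|^{-2i}\,|(2\lambda\cdot\nabla+\Delta)^i\FF_1(0)|\le\Big(\frac{Ck}{|\lambda|\rho}\Big)^ie^{V(x)+b}.
$$
Expanding $1=(\mathcal T+(1-\mathcal T))^{2k}$, we can write $1$ as a combination of the operators $\mathcal T^i$ and $(1-\mathcal T)^i$, $k\le i\le2k$, with coefficients of total size at most $8^k$. If $c$ is small enough, it follows that $V(x)\le-k+\max\{M_\rho,V(x)+b\}\le-k+M_\rho+b$.
\end{proof}

\section{Half-Laplacian inequalities and blow-up at critical points}\label{s4}

In this Section we adapt the two main tools of \cite{FGJW} to the presence of $\Sigma$. We also describe the local structure of the critical set.

Fix $\chi\in C_c^\infty(Q_{20}\times(-20,20))$ with $0\le\chi\le1$ and $\chi=1$ on $Q_{10}\times(-10,10)$. Put
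$$
\phi_\eps=\chi\log|W|,\qquad \phi_0=\chi\log|Y| .
$$
Then $\phi_0\le\phi_\eps\le0$ and $\|\phi_0\|_{L^p}\le C_pN$. Let $\Lambda=(-\Delta)^{1/2}$, and let $\Lambda_\theta$ be the one-dimensional half-Laplacian in the direction $\theta$. For coordinate directions we use the subscripts $i=1,\dots,n+1$. We define the \emph{asymmetry} of $u$ as
$$
m=\big(\log(|\widehat Z|/|Z|)-C_0\big)_+,
$$
where $C_0$ is the constant of Lemma \ref{ray} for $l=n+1$.

We need a comparison in the half-disc. Let $\phi\le0$ be integrable on $\R$, and let $\vartheta\ge0$ be supported in $[-1,1]$. If $w\le1$ is subharmonic in $\D_1^+$, with boundary values at most $\phi+\vartheta$ on $(-1,1)$, then
\begin{equation}\label{HD}
w(t)\le\mathcal P[\phi+\vartheta](t)+C_1(1+\|\phi\|_{L^1})\im t\qquad\text{in }\D^+_{1/2},
\end{equation}
where $\mathcal P$ is the Poisson integral of the half-plane. Indeed, on the diameter the Poisson kernel of $\D_1^+$ is smaller than that of the half-plane, by at most $C\im t$. On the rest of the two boundaries, both kernels are at most $C\im t$. We write $\partial_\perp$ for the derivative with respect to $\im t$.

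\begin{lemma}\label{hopf}
Let $X\in(Q_8\times(-2,2))\setminus\Sigma$ and $\theta\in S^n$. Let $J$ be the set of $t\in(-1,1)$ such that $X$ and $X+t\theta$ lie on opposite sides of $\Sigma$. Then
$$
|\partial_\theta S(X)|\le-\Lambda_\theta\phi_\eps(X)+E_\theta(X),\qquad E_\theta(X)=C_1\mathcal N_\theta(X)+\int_J\frac{\vartheta(t)}{\pi t^2}\,dt .
$$
Here $\mathcal N_\theta(X)=1+\int_\R|\phi_0(X+t\theta)|\,dt$, while $\vartheta=1$ if $Y=\widehat Z$, and $\vartheta(t)=m(X+t\theta)+C_0+1$ if $Y=Z$.
\end{lemma}

\begin{proof}
Continue $t\mapsto W(X+t\theta)$ holomorphically from $t=0$ to $\D_1^+$, and call the result $\widetilde W$. On $(-1,1)\setminus J$ it agrees with $W$. On $J$ the term $y|y|^{-a}B$ is multiplied by a unimodular constant.

Write $\partial_\theta S(X)=|\partial_\theta S(X)|S'$ with $S'\perp S(X)$ a unit vector, and let
$$
h(t)=\widetilde W(t)\cdot(S(X)-iS').
$$
Then $h(0)=|W(X)|$ and $\partial_\perp\log|h|(0)=|\partial_\theta S(X)|$. We have $|h|\le|\widetilde W|$ where $\widetilde W$ is real, and $|h|\le\sqrt2|\widetilde W|$ everywhere. Hence $\log|h|\le\phi_\eps+\vartheta1_J$ on $(-1,1)$. By \eqref{HD}, the superharmonic function
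\begin{equation}\label{gap}
\mathcal P[\phi_\eps(X+\cdot\,\theta)+\vartheta1_J](t)+C_1\mathcal N_\theta(X)\im t-\log|h(t)|
\end{equation}
is nonnegative in $\D^+_{1/2}$. It vanishes at $0$, so its derivative $\partial_\perp$ at $0$ is nonnegative. This derivative equals $E_\theta-\Lambda_\theta\phi_\eps-|\partial_\theta S|$.
\end{proof}

The same proof works for $\eps=0$ if $Y(X)\ne0$.

Let $\omega_0\in C_c^\infty(-2,2)$ satisfy $0\le\omega_0\le1$ and $\omega_0=1$ on $[-1,1]$. Given a fixed nonnegative $\varphi\in C_c^\infty(Q_8)$, we set
$$
\omega(y)=\omega_0(y)-\omega_0(y/\delta),\qquad \psi(x,y)=\varphi(x)\omega(y).
$$
Thus $\omega=0$ for $|y|\le\delta$, and $\omega=1$ for $2\delta\le|y|\le1$.

\begin{lemma}\label{comm}
For $Y\in\{Z,\widehat Z\}$,
$$
\limsup_{\eps\to0}\Big(\Big|\int\psi\big((\Lambda\phi_\eps)^2-|DS|^2\big)\Big|+\Big|\int\psi\Big(\sum_{i=1}^{n+1}(\Lambda_i\phi_\eps)^2-|DS|^2\Big)\Big|\Big)\le CN^2 .
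$$
\end{lemma}

\begin{proof}
\emph{Step 1: replacing $|DS|^2$ by $|\nabla\phi_\eps|^2$.} Off $\Sigma$, the equation gives $\Delta Y=(2-a)y^{-1}\partial_yY+O(|Y|/y^2)$. Take the scalar product with $W=e^{\phi_\eps}S$ and use $S\cdot\Delta S=-|DS|^2$. On the support of $\psi$ we get
$$
|DS|^2-|\nabla\phi_\eps|^2=\Delta\phi_\eps-(2-a)y^{-1}\partial_y\phi_\eps+O(y^{-2}).
$$
We integrate by parts against $\psi$, after subtracting $V(x)$ from $\phi_\eps$ in the terms with $y$-derivatives. By Lemma \ref{logint} and \eqref{nu2}, as $\eps\to0$ the result is bounded by
$$
CN+C\delta^{-1}+C\int_{Q_8}\int_{\delta<|y|<2}\frac{|\phi_0-V(x)|}{y^2}\,dy\,dx\le CN+C\delta^{-1}+CN\delta^{-1/2}.
$$

\emph{Step 2: a bilinear estimate.} In $\R^d$, let $\mathcal B_{\psi'}(\phi)=\int\psi'((\Lambda\phi)^2-|\nabla\phi|^2)$, with $\psi'\in C_c^\infty$ and $\phi$ smooth. Since $0\le|\xi||\xi'|-\xi\cdot\xi'\le|\xi-\xi'|^2$, the Plancherel and Young inequalities give $|\mathcal B_{\psi'}(\phi)|\le C_{\psi'}\|\phi\|_{L^2}^2$.

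Suppose now that $\psi'$ is supported in a ball $B_r$ and that $|D^j\psi'|\le C_jr^{-j}$. Then, for any constant $c_0$,
\begin{equation}\label{loc}
|\mathcal B_{\psi'}(\phi)|\le Cr^d\,\Upsilon^2,\qquad \Upsilon=\sum_{\rho=2^ir,\ i\ge0}\frac1\rho\Big(\fint_{B_\rho}|\phi-c_0|^2\Big)^{1/2}.
\end{equation}
To see this, split $\phi-c_0=\phi'+\phi''$ with a smooth cutoff, so that $\phi'$ is supported in $B_{4r}$ and $\phi''=0$ on $B_{2r}$. The rescaled $L^2$ bound applies to $\phi'$. On $B_r$ we have $|\Lambda\phi''|+r|\nabla\Lambda\phi''|\le C\Upsilon$. The cross term is at most $2\|\phi'\|_{L^2}\|\nabla(\psi'\Lambda\phi'')\|_{L^2}\le Cr^d\Upsilon^2$.

\emph{Step 3: the cutoff at height $\delta$.} The function $\phi_\eps$ is continuous, and smooth near the support of $\psi$. So we may apply Step 2 to its mollifications and pass to the limit. The resulting bounds are continuous in $L^2$, and as $\eps\to0$ they can be evaluated at $\phi_0$.

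For $\Lambda_i$ with $i\le n$, the $L^2$ bound on each line gives $C\|\phi_0\|_{L^2}^2\le CN^2$. For $\Lambda$ and $\Lambda_{n+1}$ the same bound applies to the part $\varphi(x)\omega_0(y)$ of $\psi$. It remains to treat $\varphi(x)\omega_0(y/\delta)$.

For $\Lambda$, write this function as $\delta^{-n}\int\psi_x\,dx$, where $\psi_x$ is a bump at scale $\delta$ centred at $(x,0)$, and use \eqref{loc} with $d=n+1$ and $c_0=V(x)$. For $\Lambda_{n+1}$, use \eqref{loc} on each vertical line, with $d=1$ and $c_0=V(x)$. In both cases the bound is $C\delta\int_{Q_9}\Upsilon(x)^2\,dx$. By Lemma \ref{logint} and \eqref{nu2}, a radius $\rho\le1$ contributes at most $CN\rho^{-1/2}$ to $\|\Upsilon\|_{L^2(Q_9)}$. The radii $\rho>1$ together contribute at most $CN$. Hence $\delta\|\Upsilon\|^2_{L^2(Q_9)}\le CN^2$.
\end{proof}

We turn to the critical set off $\Sigma$, where $u$ is analytic. The set where $\nabla u$ vanishes to order exactly $k\ge1$ is semianalytic, hence a countable disjoint union of analytic manifolds. At a point $X$ of such a manifold, the first nonzero Taylor polynomial of $u-u(X)$ is harmonic, of degree $k+1=\OO(X)$. Differentiating $D^ku=0$ along the manifold shows that this polynomial is invariant along the tangent space. Therefore the manifold has dimension at most $n-1$.

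We call $X$ \emph{generic} if the dimension is $n-1$. Then the polynomial is a multiple of $\re\zeta^{k+1}$, in a suitable complex coordinate $\zeta$ on the normal plane. Thus $\HH^{n-1}$-almost every point of $\Cr(u)\setminus\Sigma$ is generic.

\begin{lemma}\label{blow}
Let $\Psi_\eps\ge0$ be functions on an open set $O$ disjoint from $\Sigma$. Suppose that at each generic $X\in O$ we have
$$
\int\liminf_{\eps\to0}\eps^{2/k}\Psi_\eps(X+\eps^{1/k}\zeta)\,d\HH^2(\zeta)\ge c_k,
$$
the integral being over the normal plane. Then $\liminf_{\eps\to0}\int_O\Psi_\eps\ge\int_{\Cr(u)\cap O}c_{\OO-1}\,d\HH^{n-1}$.
\end{lemma}

\begin{proof}
Take finitely many disjoint compact subsets of the $(n-1)$-dimensional manifolds, with disjoint tubular neighbourhoods in $O$. In each of them, dilate the normal variable by $\eps^{1/k}$ and apply Fatou's lemma. Then exhaust the set of generic points.
\end{proof}

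\section{Estimates of the asymmetry}\label{s5}

In this Section we bound the error produced by $m$ in Lemma \ref{hopf}. Let
$$
\overline m(x,r)=\frac1r\int_{-r}^rm(x,y)\,dy .
$$
By Lemma \ref{logint}, $\overline m\le C\nu^*$.

\begin{proposition}\label{asym}
We have
$$
\int_{Q_4}\int_\delta^2\nu^*(x,r)\big(1+\overline m(x,r)\big)\frac{dr}{r^2}\,dx\le CN^2 .
$$
\end{proposition}

By \eqref{nu2}, each dyadic range of $r$ contributes at most $CN^2$. The point is that their sum satisfies the same bound. We shall show that $\nu$ is large only for one of two reasons: $\FF$ has Riesz mass near $x$, or $\widehat Z$ has Riesz mass on the vertical line through $x$. The first case is handled by Lemma \ref{ray}, and the second by the gap in the inequality of Lemma \ref{hopf}.

In the next three Lemmas $Y=\widehat Z$. For almost every $x\in Q_4$ we have $V(x)>-\infty$, and $\widehat Z(x,y)\ne0$ for $0<|y|<20$, because $\Cr(u)\setminus\Sigma$ has dimension at most $n-1$. For these $x$ and $0<|y|<2$ we take $\eps=0$ and define
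$$
q=E_{n+1}-\Lambda_{n+1}\phi_0,\qquad \gamma=q-|\partial_yS| .
$$
By Lemma \ref{hopf}, $0\le\gamma\le q$.

\begin{lemma}\label{defect}
We have $\int_{Q_4}\int_{2\delta<|y|<1}\gamma q\,dy\,dx\le CN^2$.
\end{lemma}

\begin{proof}
For $\eps>0$ let $\gamma_i=E_i-\Lambda_i\phi_\eps-|\partial_iS|\ge0$. Then
\begin{equation}\label{square}
\Psi_i:=(\Lambda_i\phi_\eps)^2+2E_i|\partial_iS|-|\partial_iS|^2=2\gamma_i|\partial_iS|+(\gamma_i-E_i)^2\ge0 .
\end{equation}
Choose $\varphi=1$ on $Q_4$. We have $E_i\le C_1\mathcal N_i+1/|y|$, so $\int\psi E_i^2\le CN^2$.

The function $\mathcal N_i$ is constant on lines in the $i$-th direction. By Corollary \ref{length}, the integral of $\psi|\partial_iS|$ on such a line is at most $C\mathcal N_i$. Averaging \eqref{DS} in $x$ and using \eqref{nu2} gives $\int\psi|DS|/|y|\le CN\delta^{-1/2}$. Hence $\int\psi E_i|\partial_iS|\le CN^2$.

Lemma \ref{comm} now gives $\limsup_{\eps\to0}\sum_i\int\psi\Psi_i\le CN^2$. Finally $\gamma_i(\gamma_i+|\partial_iS|)\le2\Psi_i+2E_i^2$, and we conclude by Fatou's lemma with $i=n+1$.
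\end{proof}

Fix $x$ as above and consider the functions
$$
v(t)=\tfrac12\log\big(|t|^2|A(x,t)|^2+|t|^{2\beta}|B(x,t)|^2\big),\qquad U=\mathcal P[\phi_0(x,\cdot)]+C_1\mathcal N_{n+1}\im t .
$$
The function $v$ is subharmonic and satisfies $v(-t)=v(\bar t)=v(t)$. It equals $\log|\widehat Z(x,\cdot)|$ on the real axis. By \eqref{HD}, $v\le U$ in $\D_{1/2}^+$, with equality on the diameter. There we also have $\partial_\perp U\le q$, away from the origin.

\begin{lemma}\label{gapm}
If $0<|y|\le r\le1/10$, then $\overline m(x,r)\le C+Cr\gamma(x,y)$.
\end{lemma}

\begin{proof}
Let $Z_\pm(t)=tA(x,t)\pm(\pm t)^\beta B(x,t)$ be the continuations of $Z(x,\cdot)$ from the two half-axes to the upper half-plane. The functions $f$ and $g$ are real and even in $y$. So at $t=i\rho$ each component of $tA$ and the matching component of $B$ are either both real or both imaginary. Since $e^{i\pi\beta/2}\notin\R$, it follows that
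$$
\log|Z_\pm(i\rho)|\ge v(i\rho)-C .
$$
The function $U+\log\sqrt2-\log|Z_\pm|$ is nonnegative and superharmonic in $\D_{4r}^+$. Its boundary values on $\pm(0,r)$ are at least $m(x,\cdot)$. Comparing it with its Poisson integral, for both signs, we obtain
$$
U(i\rho)-v(i\rho)\ge c\,\overline m(x,r)-C\qquad\text{for }r\le\rho\le2r .
$$

Let $w$ be the function \eqref{gap} for $X=(x,y)$, the vertical direction and $\eps=0$, translated so that $X$ corresponds to $t=y$. It is nonnegative and superharmonic in $\D_{4r}^+$, and
$$
w(y)=0,\qquad \partial_\perp w(y)=\gamma(x,y),\qquad w\ge U-v-\log\sqrt2 .
$$
By Lemma \ref{sub}(2), on the disc $|t-y-ir|\le r/2$ we have $w\ge c\fint_r^{2r}w(i\rho)\,d\rho\ge c\,\overline m(x,r)-C$. Comparison with a multiple of $\log(r/|t-y-ir|)$ in the annulus $r/2<|t-y-ir|<r$ gives the claim.
\end{proof}

\begin{lemma}\label{vertical}
There is $c_1>0$ such that, for $\delta\le r\le1/10$,
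$$
\nu(x,r)\le C\int_{c_1r<|y|<r}q(x,y)\,dy+C\big(b(x,r)+\log N\big).
$$
\end{lemma}

\begin{proof}
We claim that for each $c>0$ there is $\epsilon_0>0$ with the following property. Let $w$ be even and subharmonic in $\D_1$, with
$$
w(t)\le2|t|^{1/2}+\epsilon_0,\qquad \max_{|t|=\rho}w\ge c\rho-\epsilon_0\quad\text{for }\epsilon_0\le\rho<1 .
$$
Then the Riesz mass of $w$ in $\{\epsilon_0<|t|<1\}$ is at least $\epsilon_0$.

Otherwise, by compactness and Hartogs' lemma \cite[Theorems 3.2.12 and 3.2.13]{Ho}, we obtain an even subharmonic limit $w$ which is harmonic off the origin and satisfies both bounds with $\epsilon_0=0$. The lower bound excludes an atom at the origin. So $w$ is harmonic and even, with $w(0)\le0$. Then $w\le C|t|^2$ near $0$, which contradicts the lower bound. This proves the claim.

Let $\lambda$ be as in \eqref{lin}. Then $\nu(x,r)\le|\lambda|r+b$, and we may assume that $|\lambda|r$ exceeds a large multiple of $b+\log N$. Let $\tilde v$ be obtained from $v$ by replacing it with its least harmonic majorant in each half of $\D_{r/K}\setminus\R$. It is even and subharmonic in $\D_{r/K}$. In the upper half $v\le\tilde v\le U$, with equality on the real axis. So, off the origin, the Riesz measure of $\tilde v$ is carried by the real axis, where its density is $\partial_\perp\tilde v/\pi\le q/\pi$.

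We apply the claim to $w(t)=(\tilde v(rt/K)-V(x))/(|\lambda|r)$. By \eqref{CK} and \eqref{lin},
$$
v(rt/K)\le V(x)+|\lambda|r|t|+b+C\qquad\text{for }|t|\le1 .
$$
The harmonic function $\sqrt2\re(-it)^{1/2}$ majorizes $|t|$ in $\D^+_1$, which gives the upper bound on $w$. The lower bound follows from Lemma \ref{filter}, since $v(t)\ge M(x,t)-2\log(1/|t|)$ and $r\ge\delta$. Hence the integral of $q$ over $\epsilon_0r/K<|y|<r/K$ is at least $\epsilon_0|\lambda|r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{asym}]
By \eqref{nu2},
\begin{equation}\label{harmless}
\int_{Q_4}\int_\delta^2\big(\log N+r|V(x)|\big)\nu^*(x,r)\frac{dr}{r^2}\,dx\le CN\delta^{-1/2}\log N+CN^2\le CN^2 .
\end{equation}
For $r\ge\delta$ we have $\nu^*(x,r)\le\nu(x,K_1r)+C\log N$ and $\overline m(x,r)\le K_1\overline m(x,K_1r)$. We may also discard a bounded number of dyadic ranges of $r$. So it suffices to bound the integral of $\nu\overline m/r^2$ over $x\in Q_4$ and $2\delta/c_1<r<1/10$.

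We distinguish whether or not $\overline m$ exceeds twice the constant in Lemma \ref{gapm}. Together with Lemma \ref{vertical}, this gives
$$
\nu\overline m\le C\nu+Cr\int_{c_1r<|y|<r}\gamma q\,dy+C(b+\log N)\overline m .
$$
The second term is controlled by Lemma \ref{defect}. The others are controlled by \eqref{harmless}, except for the part of $b$ which involves the measures $\mu_\ell$. Since $\int_{|y|}^\infty\Theta(r/\rho)r^{-3}\,dr\le2\Theta(|y|/\rho)y^{-2}$, that part contributes at most a constant times
$$
\fint_{S^{n-1}}\int_{e^\perp}\int_\ell\mathcal I(\ell,\bar x)\,d\mu_\ell(\bar x)\,dx'\,de,\qquad \ell=x'+\R e,
$$
where
$$
\mathcal I(\ell,\bar x)=\int_{\ell\cap Q_4}\int_{-1}^1m(x,y)\,\Theta\Big(\frac{|y|}{|x-\bar x|}\Big)\frac{dy}{y^2}\,d\HH^1(x).
$$

In the plane $\ell\times\R$, take polar coordinates $(\rho,\alpha)$ centred at $(\bar x,0)$. Then
$$
\mathcal I(\ell,\bar x)\le\int_0^{2\pi}\frac{\Theta(|\tan\alpha|)}{\sin^2\alpha}\int_0^{\sqrt R}m(\rho,\alpha)\frac{d\rho}\rho\,d\alpha .
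$$
On each ray, $Z$ has the form of Lemma \ref{ray} in the variable $t=\rho/\sqrt R$, with $|\widehat Z|\le|P_0|+t^\beta|P_1|$. So the inner integral is at most $C+C\int_1^2|\log|\widehat Z(\rho,\alpha)||\,d\rho$. The weight $\Theta(|\tan\alpha|)/\sin^2\alpha$ belongs to $L^{3/2}(0,2\pi)$.

By H\"older's inequality, $\mathcal I(\ell,\bar x)\le C(1+M_\ell)$, where $M_\ell$ is the $L^3$ norm of $\log|\widehat Z|$ on $\{x\in\ell,\ |x|\le\sqrt R,\ |y|\le2\}$. The mass of $\mu_\ell$ is at most $CN_\ell$. By Lemma \ref{logint}, $\int N_\ell(1+M_\ell)\,dx'\le CN^2$, where we integrate over the lines meeting $Q_4$.
\end{proof}

\section{Measure estimates of the critical set away from $\Sigma$}\label{s6}

In this Section we prove the quadratic bound outside a layer whose width is any given negative power of $N$.

\begin{proposition}\label{bulk}
We have $\int_{\Cr(u)\cap B_1\cap\{|y|>2\delta\}}\OO^2\,d\HH^{n-1}\le CN^2$.
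\end{proposition}

\begin{proof}
Take $Y=Z$, and $\varphi\in C_c^\infty(Q_2)$ with $\varphi=1$ on $Q_1$. As in \cite{FGJW}, we average over directions. With $c_*^{-1}=\fint_{S^n}|\theta_1|\,d\theta$, we have
$$
\Lambda=c_*\fint_{S^n}\Lambda_\theta\,d\theta,\qquad |DS|\le c_*\fint_{S^n}|\partial_\theta S|\,d\theta .
$$
The identity is clear from the symbols. The inequality follows from the singular value decomposition, since $(\sum s_j^2\theta_j^2)^{1/2}\ge\sum s_j^2|\theta_j|$ when $\sum s_j^2=1$.

By H\"older's inequality, $\fint\mathcal N_\theta\,d\theta\le1+C\|\phi_0\|_{L^{n+2}}\le CN$. So Lemma \ref{hopf} gives
$$
|DS|\le-\Lambda\phi_\eps+E,\qquad E(X)=CN+C\int\frac{1+m(X')}{|X-X'|^{n+2}}\,dX' .
$$
Here $X'=(x',y')$ ranges over the part of $B_1(X)$ on the other side of $\Sigma$. As in \eqref{square},
$$
\Psi_\eps=(\Lambda\phi_\eps)^2+2E|DS|-|DS|^2\ge0 .
$$

\emph{Upper bound.} If $X$ is in the support of $\psi$, then $|X-X'|$ is at least each of $\delta$, $|y'|$ and $|X-(x',0)|$. For fixed $X'$, the estimate \eqref{DS} therefore gives
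$$
\int\frac{\psi|DS|}{|X-X'|^{n+2}}\,dX\le C\int_{\max\{\delta,|y'|\}}^2\nu^*(x',r)\frac{dr}{r^3},
$$
where $X$ ranges over the part of $B_1(X')$ on the other side of $\Sigma$. It also gives $\int\psi|DS|\le CN$. By Proposition \ref{asym}, $\int\psi E|DS|\le CN^2$. By Lemma \ref{comm}, $\limsup_{\eps\to0}\int\psi\Psi_\eps\le CN^2$.

\emph{Lower bound.} By Lemma \ref{blow}, it remains to verify its hypothesis with $c_k=ck^2$. At a generic point $X$, dilate by a suitable constant multiple of $\eps^{1/k}$. Then $\phi_\eps-\log\eps$ and $S$ converge, smoothly on compact sets, to
$$
\Phi_k=\tfrac12\log(1+|\zeta|^{2k}),\qquad S_k=\frac{(\zeta^k,1)}{\sqrt{1+|\zeta|^{2k}}},
$$
the latter up to an isometry. Since $\phi_\eps-\log\eps\ge0$ everywhere, Fatou's lemma applies to the tail of the singular integral defining $-\Lambda$. So the lower limit of the rescaled $-\Lambda\phi_\eps$ is at least $-\Lambda\Phi_k$, which can be computed in $\R^2$. We may thus take
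$$
c_k=\int_{\R^2}\big((-\Lambda\Phi_k)_+^2-|DS_k|^2\big)_+ .
$$

We have $-\Lambda\Phi_k(0)=\int_0^\infty\Phi_k(r)r^{-2}\,dr>0$, and $DS_k(0)=0$ for $k\ge2$. For $k=1$, $-\Lambda\Phi_1(0)=\pi/2>\sqrt2=|DS_1(0)|$. Hence $c_k>0$ for every $k$. As $k\to\infty$, we have $DS_k\to0$ and $-\Lambda\Phi_k/k\to-\Lambda(\log_+|\zeta|)>0$, uniformly on $|\zeta|\le1/2$. Therefore $c_k\ge ck^2$.
\end{proof}

\begin{corollary}\label{deep}
For every $s\ge2$ we have $\int_{\Cr(u)\cap B_1\cap\{|y|\ge N^{-s}\}}\OO^2\,d\HH^{n-1}\le C_sN^2$.
\end{corollary}

\begin{proof}
Let $N^{-s}\le r\le4\delta$. Define $\nu_r$ as $\nu$, with $\FF$ replaced by $\FF_r=(\nabla F,r^{-a}\beta G)$. The proof of \eqref{nup} used only the upper and lower bounds on $|\FF|$. So \eqref{nup} holds for $\nu_r$, with $N$ replaced by $N+|\log r|\le C_sN$.

For $x\in Q_2$ consider $\tilde u(X)=r^{-1}(u((x,0)+rX)-F(x))$, whose vector $\FF$ is $\FF_r(x+r\,\cdot)$. Let $L_0$ be a large constant, and write $\tilde\nu(x)=\nu_r(x,L_0r)$.

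If $\tilde\nu(x)<2$, then by \eqref{CK2} and Cauchy's inequalities the vector $\Xi$ of $\tilde u$ stays within $C|\FF_r(x)|/L_0$ of $\FF_r(x)$ in $B_1$. So $\tilde u$ has no critical point in $B_1$.

In any case, by \eqref{fg} and \eqref{CK}, a multiple of $\tilde u$ is $N'$-normalized with $N'=\tilde\nu(x)+N^{1/7}+C$. Proposition \ref{bulk} then gives
$$
\int_{\Cr(u)\cap B_r(x,0)\cap\{|y|>2rN^{-1/4}\}}\OO^2\,d\HH^{n-1}\le Cr^{n-1}\big(\tilde\nu(x)^2+N^{2/7}\big)1_{\{\tilde\nu\ge2\}}(x).
$$
Integrate in $x$, divide by $r^n$, and use \eqref{nup} with $p=2$ and $p=3/2$. The part of $\Cr(u)\cap B_1$ where $2rN^{-1/4}<|y|\le r/2$ contributes at most $C_s(N^2+N^{3/2+2/7})\le C_sN^2$. At most $C_s$ values of $r$ are needed to cover the range $N^{-s}\le|y|\le2\delta$.
\end{proof}

\section{Measure estimates of the critical set near $\Sigma$}\label{s7}

In this Section we prove a linear bound in the remaining layer. By reflection it is enough to consider $y>0$.

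For a parameter $\kappa>0$ we introduce
$$
z=\kappa y^\beta/\beta,\qquad \eta=\frac{dz}{dy}=\kappa y^{-a},\qquad v(x,z)=c\min\{1,\kappa\}\,u(x,y).
$$
Then
\begin{equation}\label{grushin}
\Delta_xv+\eta^2\partial_z^2v=0,\qquad \nabla v=c\min\{1,\kappa\}(\nabla_xu,\ \kappa^{-1}\partial_y^au).
\end{equation}
As a function of $(x,y)$, the vector $\nabla v$ is holomorphic in $\BB_{R/2}\cap\{\re y>0\}$. We choose $c$ so that $|\nabla v|\le1/2$ there. For $0<\eps\le1/2$ put
$$
\varrho=(|\nabla v|^2+\eps^2)^{1/2},\qquad \nn=\nabla v/\varrho,
$$
and let $\sigma$ be the sum of the principal $2\times2$ minors of $D_{x,z}\nn$. The function $\sigma$ is a divergence, and its negative part detects the critical set. We first show that its positive part is small.

Let $\Omega_r=Q_2\times\{r<y<2r\}$, with $0<r\le1/4$. We have
\begin{equation}\label{slab}
\Big(\fint_r^{2r}|\log|\Xi||^p\,dy\Big)^{1/p}\le C_p\Big(|V(x)|+\log\frac1r\Big),\qquad
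\Big(\fint_{\Omega_r}|\log|\Xi||^p\Big)^{1/p}\le C_pN .
\end{equation}
The first bound follows from Lemma \ref{logint}, and it implies the second when $r\ge e^{-CN}$. For smaller $r$, \eqref{CK2} shows that $\Xi(\cdot,y)$ is within $e^{-N}/2$ of $\FF$ on $\overline\BB_1$, and Lemma \ref{sub} applies at each height. By Corollary \ref{length}, applied to $(\nabla v,\eps)$,
\begin{equation}\label{var}
\int_{\Omega_r}\big(r^{-1}|D_x\nn|+|\partial_y\nn|\big)\,dx\,dy\le C(N+|\log\kappa|).
\end{equation}

\begin{lemma}\label{jac}
If $\bar\eta:=\sup_{\Omega_r}\max\{\eta,1/\eta\}\le8r^{-|a|}$, then $\int_{\Omega_r}\sigma_+\,dx\,dz\le CN^3r^c$, where $C$ and $c>0$ do not depend on $\eps$ and $\kappa$.
\end{lemma}

\begin{proof}
\emph{Step 1: pointwise bounds.} Let $\mathsf H=D^2v/\varrho$, which we may assume nonzero. Let $\lambda_1\ge\lambda_2\ge\dots$ be its singular values, and $\mu_1\ge\mu_2\ge\dots$ those of the matrix formed by its first $n$ columns. Missing values are taken to be zero. Put $\mathcal J=\lambda_1\lambda_2\lambda_3$. We claim that
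\begin{equation}\label{point}
\sigma_+\le C(\bar\eta^2\mathcal J)^{2/3},\qquad \sigma_+\le C\max\{1,\eta^{-1}\}(\mathcal J\mu_1)^{1/2}+C\mu_1\mu_2 .
\end{equation}

By \eqref{grushin}, the largest eigenvalue of $\mathsf H$ is positive, the smallest is negative, and both have modulus at least $\lambda_1/(n\bar\eta^2)$. Let $\mathsf H_0$ be the corresponding rank two part of $\mathsf H$, and let $\lambda'$ be the largest modulus of the other eigenvalues.

Since $D\nn=(I-\nn\otimes\nn)\mathsf H$, the number $\sigma$ is the second elementary symmetric function of the eigenvalues of $\mathsf T\mathsf H\mathsf T$, where $\mathsf T=(I-\nn\otimes\nn)^{1/2}$. This function is nonpositive at $\mathsf T\mathsf H_0\mathsf T$, which has one positive and one negative eigenvalue. Hence $\sigma_+\le C\lambda_1\lambda'$. As $(\lambda_1\lambda')^{3/2}\le\lambda_1^2\lambda'\le n\bar\eta^2\mathcal J$, the first bound follows.

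If $\lambda'\le4n\lambda_3$, then $\sigma_+\le C(\mathcal J\lambda_1)^{1/2}$. By \eqref{grushin} and the symmetry of $\mathsf H$, we have $\lambda_1\le C\max\{1,\eta^{-2}\}\mu_1$. This gives the second bound in this case.

Otherwise $\lambda'=\lambda_2>4n\lambda_3$, and the two eigenvalues of largest modulus have the same sign, say positive. Let $\Pi$ be the projection on the span of their eigenvectors, so that $\mathsf H\ge\lambda_2\Pi-\lambda_3I$. The horizontal trace of $\mathsf H$ is at least $\lambda_2-n\lambda_3>0$, so $\mathsf H_{zz}<0$ by \eqref{grushin}. Hence $\Pi_{zz}\le\lambda_3/\lambda_2\le1/4$. Vectors in the range of $\Pi$ therefore keep at least half of their length under horizontal projection. It follows that $\mu_j\ge\lambda_j/2$ for $j=1,2$, and $\sigma_+\le C\mu_1\mu_2$.

\emph{Step 2: integration.} We estimate the Jacobians as in \cite{SZ}. In the variables $(x,y/r)$, the map $\nabla v$ is holomorphic and bounded in a fixed neighbourhood of $\overline\Omega_r$. For each integer $j\ge1$ it is therefore within $e^{-3j}$, in $C^1$, of a polynomial map of degree at most $Cj$.

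Fix $d\le3$ variables and $d$ components, and freeze the other variables. Apply the area formula and B\'ezout's inequality to the polynomial map. They show that the modulus of the corresponding $d\times d$ minor of $D^2v$ has integral at most $Cj^de^{-dj}$ over the set $\{|\nabla v|\le e^{1-j}\}$ in the slice. Such an integral does not depend on whether we use $z$ or $y/r$. So the modulus of the same minor of $\mathsf H$ has integral at most $Cj^d$ over $\{e^{-j}<\varrho\le e^{1-j}\}$ in the slice.

Let $T=N+\log(1/r)$. Split $\Omega_r$ into the set $G_0$ where $\log(1/\varrho)\le T$, and the sets $G_i$, $i\ge1$, where $2^{i-1}T<\log(1/\varrho)\le2^iT$. The width of $\Omega_r$ in the variable $z$ is comparable to $\eta(r)r\le C$. Summing over $j$ and over the minors, we obtain, with respect to $dx\,dz$,
$$
\int_{G_i}\mathcal J\le C(2^iT)^4,\quad \int_{G_i}\mu_1\mu_2\le C\eta(r)r(2^iT)^3,\quad \int_{G_i}\mu_1\le C\eta(r)r(2^iT)^2 .
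$$
Since $|\log\kappa|\le CT$, \eqref{slab} gives $|G_i|\le C_p2^{-ip}$ for every $p$. By H\"older's inequality, the two bounds in \eqref{point} yield
$$
\int_{G_i}\sigma_+\le C_pr^{-2}T^32^{-ip},\qquad \int_{G_i}\sigma_+\le Cr^{(1-|a|)/2}T^32^{3i}.
$$
Take their geometric mean with weight $(1-|a|)/10$ on the first, choose $p$ large, and sum over $i$. The result is at most $Cr^{(1-|a|)/4}T^3\le CN^3r^c$.
\end{proof}

\begin{proposition}\label{layer}
There is $s=s(n,a)\ge2$ such that $\int_{\Cr(u)\cap B_1\cap\{0<|y|<N^{-s}\}}\OO\,d\HH^{n-1}\le CN$.
\end{proposition}

\begin{proof}
At a generic point, let $\tau_v$ be the length of the projection of the vertical unit vector on the tangent space, and let $\tau_h=(1-\tau_v^2)^{1/2}$. In the variables $(x,z)$, the area element of $\Cr(u)$ is $(\tau_h^2+\eta^2\tau_v^2)^{1/2}\,d\HH^{n-1}$.

In these variables the blow-up of $\nn$ at scale $\eps^{1/k}$ is $\nabla P/(1+|\nabla P|^2)^{1/2}$. Here $P$ is a polynomial on the normal plane, equal to $\re\zeta^{k+1}$ after an invertible linear change of variables. This map covers the punctured unit disc $k$ times and reverses orientation. So its Jacobian is nonpositive, with integral $-\pi k$, and the proof of Lemma \ref{blow} applies to $\sigma_-$ in the variables $(x,z)$ with $c_k=\pi k$.

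Let $\varphi\in C_c^\infty(Q_2)$ and $\omega\in C_c^\infty(0,1/4)$ take values in $[0,1]$, with $\varphi=1$ on $Q_1$ and $\omega=1$ on an open interval $I$. Each principal minor equals $\partial_i(\nn_i\partial_j\nn_j)-\partial_j(\nn_i\partial_i\nn_j)$. We write $\sigma_-=\sigma_+-\sigma$ and integrate by parts against $\varphi(x)\omega(y)$. This gives
\begin{multline}\label{degree}
\int_{\Cr(u)\cap(Q_1\times I)}\OO\,(\tau_h+\eta\tau_v)\,d\HH^{n-1}
\le C\limsup_{\eps\to0}\Big(\int\omega\sigma_+\,dx\,dz\\
+\int\big((|\omega'|+\eta\omega)|D_x\nn|+\omega|\partial_y\nn|\big)\,dx\,dy\Big),
\end{multline}
where $x$ ranges over $Q_2$ on the right.

\emph{Step 1: the choice $\kappa=1$.} Let $r_1=N^{-s}$. We claim that, for $s$ large,
\begin{equation}\label{lateral}
\int_{Q_2}\int_0^{2r_1}|\partial_y\nn|\,dy\,dx\le CN .
\end{equation}
Suppose that $\rho\le1$ and $y_*^{1-|a|}\le c\rho e^{-\nu(x,\rho)}$. By \eqref{CK2}, the variation of $\Xi(x,\cdot)$ on $(0,y_*)$ is at most $|\FF(x)|/2$, so that of $\nn$ is at most $C$.

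With $\rho=1$ we can take $y_*=e^{-C(1+|V(x)|)}$. There remain at most $C(1+|V(x)|)$ dyadic intervals. By \eqref{slab} and Corollary \ref{length}, each contributes at most $C(1+|V(x)|)$. So the inner integral in \eqref{lateral} is always at most $C(1+|V(x)|)^2$.

With $\rho=N^{-4}$ and $s$ large, we can take $y_*=2r_1$ whenever $\nu(x,\rho)\le2$. By \eqref{nup}, the other $x$ form a set of measure at most $CN^{-2}$. Since $\|V\|_{L^4(Q_2)}\le CN$, the Cauchy--Schwarz inequality proves \eqref{lateral}.

Now take $I=(2r_0,r_1)$, and $\omega$ supported in $(r_0,2r_1)$ with $|\omega'|\le C/y$. We use Lemma \ref{jac} and \eqref{var} on dyadic slabs. The derivative $\omega'$ lives on two slabs only, and the widths $\eta(r)r=r^\beta$ are summable. Letting $r_0\to0$ in \eqref{degree}, we obtain for $s$ large
$$
\int_{\Cr(u)\cap(Q_1\times(0,r_1))}\OO\,(\tau_h+y^{-a}\tau_v)\,d\HH^{n-1}\le CN^3r_1^c+CN\le CN .
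$$
If $a>0$, this is the desired estimate.

\emph{Step 2: the case $a<0$.} It remains to bound the integral of $\OO\tau_v$. For dyadic $r\le r_1$ take $\kappa=r^{2a}$, so that $\eta$ is comparable to $r^{-|a|}$ on $(r/2,4r)$. Choose $\omega$ supported in this interval, with $I\supset[r,2r]$ and $|\omega'|\le C/r$. By \eqref{degree}, Lemma \ref{jac} and \eqref{var},
$$
\int_{\Cr(u)\cap(Q_1\times[r,2r])}\OO\,\tau_v\,d\HH^{n-1}\le Cr^{|a|}\big(N^3r^c+N+\log(1/r)\big).
$$
The sum over $r$ is at most $CN$.
\end{proof}

\section{Proof of the main result and optimality}\label{s8}

In this last Section we pass from the local estimates to Theorem \ref{main}, and we give the examples.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $u$ vanishes somewhere in $B_{1/2}$. Let $H(r)=r^{-n-a}\int_{\partial B_r}|y|^au^2$, and normalize $H(1)=1$. By Almgren's monotonicity formula \cite{CS}, \cite[Section 3]{STT}, the function $\log H$ is nondecreasing and convex in $\log r$, with slope $2N$ at $r=1$. Thus $\int_{B_1}|y|^au^2\le1$ and $H(1/2)\ge4^{-N}$. Hence
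$$
c2^{-N}\le\sup_{B_{1/2}}|u|\le\operatorname{osc}_{B_{1/2}}u\le C\sqrt N,
$$
where the last inequality follows from the Poincar\'e inequality and local boundedness \cite{FKS}. In particular $N\ge c$, and additive constants can be absorbed in $CN$.

\emph{Balls centred on $\Sigma$.} Integration along segments transversal to $\Sigma$ shows that $|\nabla u(X)|\ge e^{-CN}(1+|y|^{-a})$ at some $X\in B_{1/2}\setminus\Sigma$. At any fixed distance from $\Sigma$, the function $u$ extends holomorphically, with uniform bounds, to a fixed complex neighbourhood of the corresponding part of $\overline B_{3/4}$. So by Lemma \ref{sub} we may suppose that $|y|\le\rho_0/(4K)$. Then $M(X)\ge-CN$. By \eqref{CK} and Lemma \ref{sub}, $\sup V\ge-CN$ on every complex ball of a fixed small radius centred on $\overline B_{1/2}\cap\Sigma$.

Around each such centre, a fixed dilation and a fixed multiple turn $u$ into a $CN$-normalized function. Proposition \ref{nodal} gives the two linear bounds on a ball of fixed radius. Corollary \ref{deep} bounds the integral of $\OO^2$ outside the layer. On $\Sigma$ and inside the layer we use $\OO^2\le CN\OO$, with Propositions \ref{nodal} and \ref{layer}. Finitely many such balls cover a fixed neighbourhood of $\overline B_{1/2}\cap\Sigma$.

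\emph{Balls away from $\Sigma$.} By Lemma \ref{logint}, $|\nabla u|\ge e^{-CN}$ at points on both sides of $\Sigma$ and at a fixed distance from it. By Lemma \ref{sub}, the same holds somewhere in every ball of a fixed small radius centred in the rest of $\overline B_{1/2}$. After a fixed dilation and normalization, $u$ and $Z=y\nabla u$ are holomorphic and bounded by $1/2$ in a complex ball of radius $R$ with that centre, on which $|y|\ge1$.

The nodal bound follows from Lemma \ref{sub} on coordinate lines. For the critical set we repeat the proof of Proposition \ref{bulk} with fixed cutoffs $\chi$ and $\psi$; in this case it is the argument of \cite{FGJW}. Lemma \ref{sub} and Corollary \ref{length} give $\|\phi_0\|_{L^p}\le C_pN$ and $\int\psi|DS|\le CN$. Lemma \ref{hopf} holds with $J=\emptyset$, so that $E=CN$. Lemma \ref{comm} needs only the identity of its Step 1 and the $L^2$ bound of its Step 2. So the integral of $\OO^2$ is at most $CN^2$.

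Summing over the finitely many balls gives \eqref{main2} and the nodal bound. Since $\OO\ge1$ on $\Cr(u)\supset\mathcal S(u)$, the second bound in \eqref{main1} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $\mathsf J$ be the even entire solution of $\mathsf J''+a\mathsf J'/t+\mathsf J=0$ with $\mathsf J(0)=1$. For $t>0$ it is a multiple of $t^{\beta/2}J_{-\beta/2}(t)$, with $J_{-\beta/2}$ the Bessel function, so its zeros are asymptotically equally spaced. The functions
$$
u_1=e^{\sqrt2kx_2}\cos(kx_1)\mathsf J(ky),\qquad u_2=e^{kx_2}\cos(kx_1)\,y|y|^{-a}
$$
are $L_a$-harmonic in $\R^{n+1}$. They satisfy $H(2)\le e^{Ck}H(1)$, so $N\le Ck$.

For large $k$, the ball $B_{1/4}$ meets at least $ck$ hyperplanes on which $u_1$ vanishes, and at least $ck^2$ planes of dimension $n-1$ on which $u_1$ is singular. It also meets at least $ck$ singular planes of $u_2$ contained in $\Sigma$. So the powers of $N$ are optimal.

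The solution given by \eqref{fg} with $F=x_1^k$ and $G=0$ is homogeneous. It has $N=k$, and $\OO=k$ on $\{x_1=y=0\}$. So the powers of $\OO$ are optimal.

(2) Let $u$ be given by \eqref{fg} with $G=0$ and the entire function
$$
F=x_1^3+\epsilon\Big(x_1^2\mp\frac1{(n-j-1)k^2}\sum_{i=2}^{n-j}\sin^2(kx_i)\Big).
$$
For fixed $k$, the frequency tends to $3$ as $\epsilon\to0$. We fix $\epsilon>0$ so that $N\le4$.

Consider the $j$-planes in $\Sigma$ defined by $x_1=0$ and $kx_i\in\pi\mathbb Z$ for $2\le i\le n-j$. On them $u$ vanishes to order two. The trace of the tangent map is a quadratic form of rank $n-j$, which is harmonic for the upper sign and is not harmonic for the lower sign. Thus the planes lie in $\mathcal S^*_j(u)$ and in $\mathcal S^a_j(u)$ respectively. Their measure in $B_{1/2}$ is at least $ck$, and $k$ is arbitrary.
\end{proof}

\end{document}
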